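# CRITICAL HYSTERESIS IN THE PLANAR ISING MODEL

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The hysteresis loop area of the critical two-dimensional Ising model with heat-bath dynamics is determined up to constant factors. One formula, whose only dynamical ingredient is the zero-field relaxation time, holds uniformly in the amplitude, the frequency and the lattice size. It is proved without any scaling hypothesis or appeal to linear response. If the relaxation time grows as $L^z$, the scaling function rises as $\Omega^{16/(15+8z)}$ and falls as $\Omega^{-7/(4z)}$, more slowly than the $1/\Omega$ of one-mode theories.

---

A magnet driven by a periodic field traces a loop in the $(h,m)$ plane, whose area
$$A=\frac1{4\pi}\oint h\,dm \tag{1}$$
measures the work lost per cycle. Gupta [1] argued in 1993 that critical slowing down produces such loops at a continuous transition. For the planar Ising model, driven with amplitude $h_0$ and frequency $\omega$, his proposal reads
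$$A=h_0^{16/15}F(\Omega),\qquad \Omega=\omega h_0^{-8z/15}, \tag{2}$$
where $z$ is the dynamical exponent and $F\sim1/\Omega$ at large $\Omega$. He tested the corresponding law on noiseless equations for one mode, and located the maximum of $A$ in Ising simulations. In this letter we prove matching upper and lower bounds on $A$ for the Ising model itself.

Slow sweeps through a critical point have since been described by Kibble–Zurek and finite-time scaling [2]. Pelissetto and Vicari [3] recently gave a scaling theory of the periodically driven critical Ising model, supported by simulations, and crossovers in mean-field models are studied in [4]. These works rest on scaling arguments and numerics. The theorems on loop areas known to us concern one degree of freedom [5]. For the critical lattice dynamics in zero field, it is proved that the relaxation time is polynomial in the size [6], and that $z\ge2$ [7].

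We first specify the dynamics and state the scaling law. We then collect equilibrium estimates and construct slowly moving local observables. These finally give bounds on the dissipation in the driven state.

Spins $\sigma_x=\pm1$ occupy an $N\times N$ torus. The Gibbs measure is $\pi_h\propto\exp(\beta_c\sum_{x\sim y}\sigma_x\sigma_y+hM)$, with $M=\sum_x\sigma_x$. Each spin is redrawn at rate one from its conditional law under $\pi_{h(t)}$, where $h(t)=h_0\varphi(\omega t)$. The waveform $\varphi$ is Lipschitz and $2\pi$-periodic, with finitely many monotone pieces per period, $\max|\varphi|=1$, $\varphi(0)=0$ and $\varphi'(0)>0$. Harmonic and triangular waves qualify.

There is a unique periodic state $\mu_t$. It is translation invariant, and we use $m(t)=\mu_t(\sigma_0)$ in Eq. (1). Let $\tau(L)$ be the inverse spectral gap on the $L\times L$ torus at $h=0$. The sign $\asymp$ means equality up to constant factors depending only on $\varphi$.

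**Theorem.** *There are $N_0$ and $h_*\in(0,1]$ such that the following holds for all $N\ge N_0$, $0<h_0\le h_*$ and $0<\omega\le1$. Let $\ell$ be the largest integer in $[3,N]$ with*
$$\omega\,\tau(\ell)\max(1,h_0\ell^{15/8})\le1, \tag{3}$$
*or $\ell=3$ if there is none. Then*
$$A\asymp h_0\,\omega\,\tau(\ell)\,\min\big(h_0\ell^{7/4},\ \ell^{-1/8}\big). \tag{4}$$

The formula contains three regimes.

| Regime | Length $\ell$ | Order of $A$ |
|---|---|---|
| fast drive | $\omega\tau(\ell)\asymp1$ | $h_0^2\ell^{7/4}$ |
| slow drive | $h_0\omega\tau(\ell)\ell^{15/8}\asymp1$ | $\ell^{-2}$ |
| finite size | $\ell=N$ | $h_0\omega\tau(N)\min(h_0N^{7/4},N^{-1/8})$ |

The proof also shows that $\tau(kL)/\tau(L)$ lies between two positive powers of $k$, up to constants. With $L=\min(N,h_0^{-8/15})$, it follows that the maximum of $A$ occurs at $\omega_m\asymp1/\tau(L)$ and has height $\asymp h_0^2L^{7/4}$. On large lattices this height is $h_0^{16/15}$.

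If $\tau(L)\asymp L^z$, then as $N\to\infty$ we obtain Eq. (2) up to constants, with
$$F(\Omega)\asymp\begin{cases}\Omega^{16/(15+8z)},&\Omega\le1,\\ \Omega^{-7/(4z)},&\Omega\ge1.\end{cases} \tag{5}$$
These are the powers suggested by [2] and by dynamic scaling of the susceptibility [8]. For the numerical value $z\approx2.167$ [9] they are $0.49$ and $-0.81$. Since $z\ge2$, a $1/\Omega$ tail is impossible.

We turn to the proof. Lengths are rounded down to integers, $\Lambda_r=[-r,r]^2$, and $c,C$ denote positive constants. Estimates involving a parameter $\delta$, $\epsilon$ or $n$ are meant for lengths exceeding a constant depending on it. We write $\pi^\eta_{r,h}$ for the Gibbs measure in $\Lambda_r$ with boundary condition $\eta$. Norms and inner products are those of $L^2$ of the measure under discussion.

Let $Q_V$ be the conditional expectation given the spins outside $V$, and put
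$$Q_r=Q_{\Lambda_r},\qquad D_V(f)=\|f-Q_Vf\|^2,\qquad \mathcal E(f)=\sum_xD_{\{x\}}(f).$$
A superscript on $Q$ specifies the field. For $|h|\le1$, the Dirichlet form $\mathcal E(f)$ is comparable to the mean of $\Gamma f=\sum_x(f(\sigma^x)-f(\sigma))^2$, where $\sigma^x$ is $\sigma$ flipped at $x$. Its semigroup obeys $\langle f,(1-P_t)f\rangle\le t\mathcal E(f)$ and $\mathcal E(P_tf)\le\|f\|^2/t$. All this applies equally to the heat-bath chain of a marginal of a Gibbs measure. We say that $g$ *dominates* $f$ if $g+f$ and $g-f$ are increasing.

Four groups of known facts will be used.

(i) Ising measures and their marginals satisfy the FKG lattice condition. Hence $Q_V$ and $P_t$ preserve increasing functions and are monotone in fields and boundary conditions. The slowest eigenfunction can be chosen increasing [10]. For increasing $f,g$,
$$\langle f,Q_Vg\rangle\le\langle f,g\rangle,\qquad\langle f,P_tg\rangle\le\langle f,g\rangle. \tag{6}$$
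The first inequality is conditional FKG, and the second follows from $\mathcal E(f,P_tg)\ge0$.

(ii) In any Ising ferromagnet with arbitrary fields, $\mathrm{Cov}(\sigma_x,\sigma_y)$ is at most its zero-field value. So is the difference between the magnetisations under plus and minus boundary conditions [11].

(iii) In the critical Fortuin–Kasteleyn (FK) model with any boundary condition, an annulus $\Lambda_R\setminus\Lambda_r$ with $R\ge2r$ is crossed with probability at most $\min(1-c,C(r/R)^{1/8})$. The zero-field two-point function is $\asymp|x-y|^{-1/4}$ in the plane and on tori. These are standard consequences of the crossing estimates of [12].

By (ii) and (iii), in any field and with any boundary condition,
$$\mathrm{osc}(Q_r\sigma_0)\le Cr^{-1/8},\qquad\sum_{x\in\Lambda_r}\mathrm{Cov}(\sigma_x,\sigma_y)\le Cr^{7/4}. \tag{7}$$
Let $\mathrm d(\mu,\mu')=(\sum(\sqrt\mu-\sqrt{\mu'})^2)^{1/2}$ be the Hellinger distance, which bounds total variation. Since $\mathrm{Var}\,M\le Cr^{15/4}$, changing the field from $h$ to $h'$ moves a Gibbs measure in $\Lambda_r$ by at most $C|h-h'|r^{15/8}$ in this distance. The same holds on a torus of side $r$.

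(iv) Let $\xi=|h|^{-8/15}$. For $|h|\le h_*$, the ratio of the marginals on $\Lambda_r$ of $\pi^\eta_{2r,h}$ and $\pi^{\eta'}_{2r,h}$ differs from one by at most $Ce^{-cr/\xi}$. This is Proposition 2.10 of Jiang and Klausen [13], which builds on [14]. With Eq. (7) it gives
$$\mathrm{osc}(Q^h_r\sigma_0)\le Cr^{-1/8}e^{-cr/\xi}. \tag{8}$$

Our first tool is a mixing estimate valid in every field. Let $\nu$ be an Ising measure with arbitrary fields and some spins fixed. For disjoint sets $X,Y$ of free sites, define
$$\psi(\sigma_X,\sigma_Y)=\log\frac{\nu(\sigma_X,\sigma_Y)\,\nu(-,-)}{\nu(\sigma_X,-)\,\nu(-,\sigma_Y)},\qquad U(\sigma_X)=\psi(\sigma_X,+),\qquad\kappa=\psi(+,+).$$

**Lemma 1.** *The joint law of $\sigma_X,\sigma_Y$ is within a factor $e^{2\kappa}$ of the product of its marginals. We have $0\le U\le\kappa$, and for any function $g$ of $\sigma_Y$, the function $e^{2\kappa}\nu(|g|)U$ dominates $\nu(g\mid\sigma_X)$. Moreover:*

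*(a) $\kappa\le C_k$ if $\mathrm{diam}\,X\le k\,\mathrm{dist}(X,Y)$.*

*(b) $\kappa\le C(r/R)^{1/8}$ if $\mathrm{diam}\,X\le r$ and $1\le r\le R\le\mathrm{dist}(X,Y)$.*

*(c) Suppose the free sites form strips or square annuli of width at most $r$, and every path from $X$ to $Y$ traverses one of $k$ given stretches of length $R$. Then $\tanh(\kappa/4)\le Cke^{-cR/r}$.*

*Proof.* By the lattice condition, the increments of $\psi$ in either argument are non-negative and increase with the other argument. So $0\le\psi\le\kappa$, which gives the first claim.

For $\sigma_X\le\sigma'_X$, the function $\log[\nu(\sigma_Y|\sigma'_X)/\nu(\sigma_Y|\sigma_X)]$ of $\sigma_Y$ has oscillation $U(\sigma'_X)-U(\sigma_X)$. It cannot have a constant strict sign, so this also bounds its modulus. Domination follows, since both conditional laws are at most $e^{2\kappa}\nu(\sigma_Y)$.

Now contract $X$ and $Y$ to single vertices. Their effective coupling is $\kappa/4$. Add fields at these two vertices to cancel their effective fields, so that their covariance is $\tanh(\kappa/4)$. By (ii), this is at most the probability that they are connected in the FK model on the contracted graph of free sites. Apply (iii) to boundedly many annuli separating $X$ from $Y$ for (a), to one annulus for (b), and to $cR/r$ disjoint annuli along each stretch for (c). ∎

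In particular, the marginal on a box depends only by bounded factors on boundary conditions imposed at a comparable distance. We call this *ratio mixing*.

Let $V=V_1\cup V_2$, and let $\kappa$ be the largest value for $V\setminus V_1$ and $V\setminus V_2$ over boundary conditions on $V$. The maximal correlation of these two sets is at most $1-e^{-2\kappa}$. This gives the two-block inequality (compare [15])
$$D_V\le e^{2\kappa}(D_{V_1}+D_{V_2}). \tag{9}$$
Also, $D_V$ increases with $V$ and is subadditive over non-adjacent sets.

It is convenient to work with a local relaxation time. Let $T_h(r)$ be the least constant such that
$$D_{\Lambda_r}(f)\le T_h(r)\,\mathcal E(f)\quad\text{under }\pi^\eta_{4r,h},\text{ for all }f\text{ and }\eta. \tag{10}$$
Let $T(r)$ be the maximum of $T_h(r')$ over $1\le r'\le r$ and $|h|\le a_0r'^{-15/8}$. The constant $a_0\le1$ will be fixed below. Covering a square or torus by overlapping smaller squares, and applying Eq. (9) boundedly many times, gives
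$$T_h(r')\le CT_h(r)\quad(r\le r'\le2r),\qquad T(2r)\le CT(r). \tag{11}$$
It also shows that the torus has relaxation time at most $CT_h(N/10)$ in the field $h$. In particular $\tau\le CT$.

Next let $|h|\le a_0\ell^{-15/8}$, and let $H\subset\Lambda_{4\ell}$ be a union of $O(\delta^{-2})$ non-adjacent horizontal strips of height at most $\delta^2\ell$. Suppose all sites within $10\delta\ell$ of $H$ are free. For small $\delta$,
$$D_H\le CT(\delta\ell)\,\mathcal E, \tag{12}$$
with $C$ independent of $\delta$. To see this, cover $H$ by vertical slabs of width $\delta\ell$, consecutive ones overlapping by $\delta\ell/4$. Apply Eq. (9) to the parts of $H$ in the even and odd slabs. Lemma 1(c) gives $\kappa\le C\delta^{-3}e^{-c/\delta}$. Each part splits into non-adjacent pieces lying in translates of $\Lambda_{\delta\ell}$ whose fourfold enlargements have bounded overlap. Now use Eq. (10).

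Our second tool is the two-replica representation of Chayes, Machta and Redner [16]. Take independent samples $\sigma,\sigma'$ of a zero-field Gibbs measure $\nu$. Mark edges independently with probability $1-e^{-4\beta_c}$. A marked edge $xy$ is *active* if $\sigma'_x=\sigma'_y=-\sigma_x=-\sigma_y$. Given $\sigma+\sigma'$ and the active edges, the signs of $\sigma'$ on the active clusters of $\{\sigma\ne\sigma'\}$ are independent and fair.

In the plane, active edges are positively associated and cross $4r\times r$ rectangles lengthwise with probability at least $c$. This is shown in [13, Lemma 2.3 and the proof of Lemma 2.6]; see also [17]. Write
$$I_X(f)=\nu(f\mid\sigma_X=+)-\nu(f\mid\sigma_X=-).$$

**Lemma 2.** *(a) Let $G$ depend on the spins in squares $b_1,\dots,b_k$ not containing $y$, and change by at most $\iota$ when those in one square are changed. Then $|\mathrm{Cov}(G,\sigma_y)|\le\iota\sum_iI_{b_i}(\sigma_y)$.*

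*(b) Let $S\subset S^+$ be simply connected sets of free sites, and let $\mathcal O$ be the event that an active circuit in $S^+\setminus S$ surrounds $S$. If $f,g$ are increasing and do not depend on the spins in $S^+$, then $\mathrm{Cov}(f,g)\ge\frac12\mathbb P(\mathcal O)I_S(f)I_S(g)$.*

*Proof.* We use $2\,\mathrm{Cov}(f,g)=\mathbb E[(f(\sigma')-f(\sigma))(g(\sigma')-g(\sigma))]$.

(a) Averaging over the sign of the cluster of $y$ gives $|\mathrm{Cov}(G,\sigma_y)|\le\iota\sum_i\mathbb P(y\leftrightarrow b_i)$. Each probability is twice that of a connection on which $\sigma'=+$. The latter event is increasing in $(\sigma',-\sigma)$. Conditioning on $\sigma'=+$ and $\sigma=-$ in $b_i$ therefore raises its probability, which becomes $I_{b_i}(\sigma_y)/2$.

(b) Both factors are odd increasing functions of the cluster signs. Their product therefore has non-negative conditional mean, and we may restrict the expectation to $\mathcal O$. Condition on the innermost circuit and on everything on or inside it. Outside, the replicas are independent with opposite constant boundary conditions on the circuit. FKG for $(\sigma',-\sigma)$ bounds the conditional mean below by $I_{S'}(f)I_{S'}(g)$, where $S'\supset S$ is the filled circuit. Finally $I_{S'}\ge I_S$ on increasing functions. ∎

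We now construct a local observable which is slow, yet registers the influence of any distant spin. We call it a *probe*.

**Lemma 3.** *If $a_0$ is small enough, then $T\asymp\tau$ and*
$$T(L)\ge c(L/\ell)^{7/4}T(\ell)\qquad(L\ge\ell). \tag{13}$$
*For every $\ell$ there is an increasing function $\Psi$ of the spins in $\Lambda_{3\ell}$, with $|\Psi|\le C$, such that*
$$\mathcal E(\Psi)\le C/T(\ell),\qquad\mathrm{Cov}(\Psi,\sigma_y)\ge I_{\Lambda_{c\ell}}(\sigma_y). \tag{14}$$
*These bounds hold in every zero-field Gibbs measure whose free sites include $\Lambda_{10\ell}$, for every free $y\notin\Lambda_{10\ell}$.*

*Proof.* Call $\ell$ *regular* if $T(r)\le C_0(r/\ell)^{7/4}T(\ell)$ for all $r\le\ell$. We first construct $\Psi$ for regular $\ell$, with constants depending on $C_0$ but not on $a_0$. Decreasing $\ell$ by a bounded factor, we may assume $T(\ell)=T_h(\ell)$ for some $|h|\le a_0\ell^{-15/8}$. For bounded $\ell$, a multiple of $\sigma_0$ will do.

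*Step 1: there is a slow local function.* Let $\mathcal B$ be the event that all spins in $\Lambda_\ell$ are plus, and let $p(r)=\pi^-_{r,h}(\mathcal B)$. This increases with $r$, and $p(3\ell)\le Cp(2\ell)$ by ratio mixing. Given $\epsilon\in(0,1)$, we can therefore choose $2\ell\le r<r'\le3\ell$ with
$$r'-r\ge c_\epsilon\ell,\qquad p(r')\le(1+\epsilon)p(r).$$
Let $\nu^*$ be the marginal of $\pi^-_{r',h}$ on $\Lambda_r$, and let $t^*$ be the relaxation time of its heat-bath chain. We claim that $t^*\ge cT(\ell)$.

Write $\Lambda_r=H_1\cup H_2$, with alternating strips of height $\delta^2\ell$ overlapping by a quarter of their height. Put $R_\delta=Q_{H_1}Q_{H_2}$ and $\mathcal D_\delta=D_{H_1}+D_{H_2}$. By Lemma 1, $R_\delta$ and its adjoint map $L^1$ to $L^\infty$ with norm at most $C_\delta$. Also, $R_\delta f$ is a difference of increasing functions bounded by $C_\delta\|f\|$. By Eq. (9), $\mathrm{Var}\,f\le C_\delta\mathcal D_\delta(f)$.

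For a second parameter $\delta'$, consider the self-adjoint kernel $K=R_{\delta'}P_tR_{\delta'}^*$. Take $t=C_{\delta',\epsilon}t^*$ so large that $K1_{\mathcal B}\le(1+\epsilon)p(r')$ everywhere when $K$ is built from $\nu^*$.

By monotonicity, this bound also holds when $K$ is built from $\pi^-_{r,h}$. In that case $K1_{\mathcal B}$ has mean $p(r)$ and is at most $(1+3\epsilon)p(r)$. It is thus at least $p(r)/2$ outside a decreasing set of probability at most $6\epsilon$.

Now build $K$ from $\nu=\pi^\eta_{r,h}$, with arbitrary $\eta$, and put $\rho=1_{\mathcal B}/\nu(\mathcal B)$. Monotonicity and $\nu(\mathcal B)\le Cp(r)$ show that $K\rho\ge c$ outside a set of $\nu$-probability at most $6\epsilon$. This $c$ is absolute.

Let $0\le g\le1$ be increasing, and let $g^+$ be $g$ evaluated with the spins in $\Lambda_\ell$ set to plus. By Eq. (6), $\langle\rho,Kg^+\rangle\le\langle\rho,g^+\rangle=\langle\rho,g\rangle$. Hence
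$$\langle K\rho,\,g^+-g\rangle\le\langle\rho,\,g-Kg\rangle. \tag{15}$$
Since $g^+-g\ge(Q_\ell g-g)_+$, we obtain $D_{\Lambda_\ell}(g)\le C\langle\rho,g-Kg\rangle+12\epsilon$. Apply this to $K^jg$ for $0\le j<n$ and sum. With $\bar K=n^{-1}\sum_{j<n}K^j$, telescoping and convexity give
$$D_{\Lambda_\ell}(\bar Kg)\le C/n+12\epsilon.$$

For arbitrary $f$, the properties of $R_\delta$ now give $D_{\Lambda_\ell}(\bar KR_\delta f)\le C_\delta(1/n+\epsilon)\mathcal D_\delta(f)$. Choose $n$ and $\epsilon$, depending on $\delta$, to make this coefficient at most one. The decomposition
$$f=\bar KR_\delta f+\bar K(f-R_\delta f)+(f-\bar Kf),$$
together with $\|f-\bar Kf\|\le n\|f-Kf\|$, yields
$$D_{\Lambda_\ell}(f)\le C\mathcal D_\delta(f)+Cn^2\big(\mathcal D_{\delta'}(f)+t\mathcal E(f)\big).$$
Here $C$ is absolute. Averaging over $\eta$ under any Gibbs measure in $\Lambda_{4\ell}$, and using Eq. (12), we find
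$$T(\ell)\le CT(\delta\ell)+Cn^2T(\delta'\ell)+Cn^2t.$$
By regularity, we can choose $\delta$ and then $\delta'$ so that each of the first two terms is at most $T(\ell)/4$. This proves the claim.

*Step 2: the field can be removed.* Consider the heat-bath chain of the marginal of $\pi^+_{10\ell,h}$ on $\Lambda_{3\ell}$. By Step 1 and ratio mixing, its relaxation time is at least $cT(\ell)$. It has an increasing eigenfunction $f$ with mean zero, norm one and $\mathcal E(f)\le C/T(\ell)$.

Form $R_\delta$ in $\Lambda_{4\ell}$, with a new small $\delta$. Regularity and Eq. (12) give $\|f-R_\delta f\|\le1/10$, while $|R_\delta f|\le C_\delta Q_{4\ell}|f|\le C$. Truncating $f$ at $\pm C$ gives a bounded increasing function $\tilde f$ of variance at least $0.8$, without increasing $\mathcal E$. Thus the marginal chain has $\mathrm{Var}(P_t\tilde f)\ge3/4$ at some $t=cT(\ell)$.

This variance is the stationary autocovariance at lag $2t$. Couple the stationary marginal chains in the fields $h$ and $0$ so that they stay ordered. The mean absolute difference of their values of $\tilde f$ is then the difference of the two equilibrium means, which is at most $Ca_0$.

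For small $a_0$, the function $\Psi=P_t\tilde f$ of the zero-field marginal chain therefore has variance at least $1/2$. It is bounded and increasing, with $\mathcal E(\Psi)\le C/T(\ell)$. By ratio mixing, these bounds hold up to constants in all the measures of the lemma.

*Step 3: it registers distant spins.* Take another small $\delta$, and let $r=\delta^2\ell/10$. Form a comb from the left side of $\Lambda_{7\ell/2}$ and the horizontal segments across this square at heights in $10r\mathbb Z$. Let $S$ and $S^+$ be its $r$- and $3r$-neighbourhoods.

Let $V$ be either $S^+$ or the set of free sites outside $S$. Then Eq. (12) applies to $H=V\cap\Lambda_{13\ell/4}$. By Lemma 1(c), changing the spins of $V\setminus H$ changes $Q_H\Psi$ by at most $C\delta^{-2}e^{-c/\delta^2}$. So $D_V(\Psi)$ is as small as we please when $\delta$ is small.

Consequently $Q_{S^+}\Psi$ and $\nu(\Psi\mid\sigma_S)$ have covariance at least $c$. The second is a bounded function of $\sigma_S$, so $I_S(Q_{S^+}\Psi)\ge c$. The crossing bound for active edges, positive association and ratio mixing give $\mathbb P(\mathcal O)\ge c_\delta$. By Lemma 2(b),
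$$\mathrm{Cov}(\Psi,\sigma_y)=\mathrm{Cov}(Q_{S^+}\Psi,\sigma_y)\ge cI_S(\sigma_y)\ge cI_{\Lambda_r}(\sigma_y).$$
Multiplying $\Psi$ by a constant gives Eq. (14). We call $\Lambda_{c\ell}$ the *core* of the probe.

*Step 4: every scale is regular.* Let $\ell$ be regular. On a torus of side $L\ge1000\ell$, let $\Phi$ be a sum of $\asymp(L/\ell)^2$ translates of $\Psi$ with disjoint supports. Consider a core $b$ with centre $x$, and a site $y$ with $|x-y|\ge L/4$. Apply Lemma 2(a) to the conditional mean of $\sigma_x$ given the outermost spins of $b$. With Eq. (7) this gives
$$cL^{-1/4}\le\mathrm{Cov}(\sigma_x,\sigma_y)\le C\ell^{-1/8}I_b(\sigma_y).$$
By Eq. (14) and FKG, $\mathrm{Cov}(\Phi,M)\ge c(L/\ell)^2\ell^{1/8}L^{7/4}$. Since $\mathrm{Var}\,M\le CL^{15/4}$, we get $\mathrm{Var}\,\Phi\ge c(L/\ell)^{15/4}$. Also $\mathcal E(\Phi)\le C(L/\ell)^2/T(\ell)$. Therefore
$$CT(L)\ge\tau(L)\ge c(L/\ell)^{7/4}T(\ell). \tag{16}$$

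Given any $L$, let $\ell\le L$ maximise $T(\ell)/\ell^{7/4}$. It is regular with $C_0=1$. Equation (16), or monotonicity of $T$ if $L<1000\ell$, shows that $L$ is regular with an absolute constant $C_1$. Fix $a_0$ small enough for both $C_0=1$ and $C_0=C_1$. This proves Eq. (13) and provides probes at all scales. Taking $\ell=L/1000$ in Eq. (16) gives $T\asymp\tau$. ∎

Probes allow us to show that a large class of observables is slow. For an integer $n$, set $r_j=2\ell+j\ell/n$ for $1\le j\le n$. A *ring average* at scale $\ell$ is a function $G=n^{-1}\sum_jG_j$, where $G_j$ is an increasing function of the spins on the ring $\Lambda_{r_j+1}\setminus\Lambda_{r_j}$. We require that $|G_j|\le1$, and that $G_j$ change by at most $(k/\ell)^{1/8}$ when the spins in any square of side $k$ are changed.

Put $\bar Q_\ell=n^{-1}\sum_jQ^0_{r_j}$. If $g$ depends on the spins in $\Lambda_\ell$ and $\pi_0(|g|)\le1$, then
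$$\bar Q_\ell g=C(G'-G'') \tag{17}$$
for two ring averages, with $C$ independent of $n$. Indeed, $Q^0_{r_j}g$ is bounded and dominated by $CU_j$, where $U_j$ comes from Lemma 1 with $X$ the $j$-th ring and $Y=\Lambda_\ell$. A change in a square alters $U_j$ by at most the value of $\kappa$ between that part of the ring and $\Lambda_\ell$, with the rest of the ring fixed. Lemma 1(a,b) bounds this as required.

**Lemma 4.** *Under $\pi^+_{4\ell,0}$, every ring average satisfies $\langle G,(1-P_u)G\rangle\le Cn^{-1/4}$ at the time $u=T(\ell/100n)$.*

*Proof.* Use the seminorm $[f]=\langle f,(1-P_u)f\rangle^{1/2}\le\|f\|$. If $g$ dominates $f$, then $[f]\le[g]$, by Eq. (6) applied to $g+f$ and $g-f$.

Let $V$ be the union of the non-adjacent annuli of sites within $\ell/4n$ of the rings. Cover each ring by the cores of $O(n)$ evenly spaced probes of scale $\ell/100n$, and let $\Phi$ be the sum of all these probes. Then $u\mathcal E(\Phi)\le Cn^2$.

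Given the spins outside $V$, the annuli are independent, and correlations along each decay exponentially by Lemma 1(c). Hence $D_V(G)\le1/n$ and $D_V(\Phi)\le Cn^2$.

A change in one core alters $G$ by at most $Cn^{-9/8}$. For each $y\notin V$, apply Lemma 2(a) and Eq. (14) to the Gibbs measures on $V\cup\{y\}$. They show that $Cn^{-9/8}Q_V\Phi$ dominates $Q_VG$. Thus
$$[G]\le D_V(G)^{1/2}+Cn^{-9/8}\big([\Phi]+D_V(\Phi)^{1/2}\big)\le Cn^{-1/8}.\qquad∎$$

We come to the driven state. Let $j_x(\sigma)$ be $\mu_t(\sigma)$ times the rate of the flip at $x$. The entropy production per site is
$$s(t)=\tfrac12\sum_\sigma\big(j_x(\sigma)-j_x(\sigma^x)\big)\log\frac{j_x(\sigma)}{j_x(\sigma^x)}\ge0.$$
The relative entropy of $\mu_t$ with respect to $\pi_0$ has time derivative $N^2(h\dot m-s)$. By periodicity,
$$W:=4\pi A=\oint s\,dt. \tag{18}$$

Small entropy production forces local equilibrium, as in the theory of hydrodynamic limits [18]. With $\rho=\mu_t/\pi_{h(t)}$, one has $D_{\{x\}}(\sqrt\rho)\le s/4$ and $\mathrm d(\mu_t,\mu_tQ_V)^2\le2D_V(\sqrt\rho)$. Equations (10) and (11) give, for $r\le N/10$ and $\xi=|h(t)|^{-8/15}$,
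$$\mathrm d(\mu_t,\mu_tQ_r^{h(t)})^2\le Cr^2(1+r/\xi)^C\,T(\min(r,\xi))\,s(t). \tag{19}$$
This also holds for $r=N$, where $Q_N$ resamples the whole torus.

Small entropy production also limits the speed of observables (compare [19]). For $f$ depending on the spins in $\Lambda_r$, the Cauchy–Schwarz inequality and $(j-j')^2\le(j+j')(j-j')\log(j/j')$ give
$$\Big|\frac d{dt}\mu_t(f)\Big|\le Cr\sqrt{s(t)\,\mu_t(\Gamma f)}. \tag{20}$$

Fix times $t_1<t_2$ and a bound $\bar h$ for $|h|$ between them. Let $\lambda$ put mass $1/3$ on each of $t_1,t_2$, and spread the remaining third uniformly between them. Define
$$\Sigma=\int s\,d\lambda,\qquad a=\bar h\ell^{15/8},\qquad w=\ell\sqrt{T(\ell)\Sigma}\,\Big(1+\frac{t_2-t_1}{T(\ell)}\Big).$$
By Eq. (11), $a$ and $w$ change by bounded factors when $\ell$ does. Write $\Delta f=\mu_{t_2}(f)-\mu_{t_1}(f)$. Let $d(\ell)$ be the Hellinger distance between the marginals of $\mu_{t_1}$ and $\mu_{t_2}$ on $\Lambda_\ell$.

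**Lemma 5.** *If $a\le1$ and $\ell\le N/100$, every ring average obeys*
$$|\Delta G|\le C_nw+C(n^{-1/8}+a+w)^{1/2}\,d(5\ell). \tag{21}$$
*Moreover, for all sufficiently large $\ell\le N/20$,*
$$d(\ell)\le C(a+w). \tag{22}$$

*Proof.* Let $\bar\mu$ and $J_x$ be obtained from $\mu_t$ and $j_x$ by averaging over $\lambda$ and summing over the spins outside $\Lambda_{5\ell}$. Consider two Markov chains in $\Lambda_{5\ell}$, both started from $\bar\mu$, with flip rates
$$Y:\ \frac{J_x(\sigma)+J_x(\sigma^x)}{2\bar\mu(\sigma)},\qquad\qquad Y':\ \frac{J_x(\sigma)}{\bar\mu(\sigma)}.$$
The chain $Y$ is stationary and reversible. By convexity, its relative entropy with respect to $Y'$ is at most $\Sigma$ per site and unit time. Up to the time $u$ of Lemma 4, their path laws therefore differ by at most $Cw$ in total variation.

By Eq. (19) and the bound on changes of field, replacing the initial law of $Y'$ by $\bar\mu Q^{\bar h}_{4\ell}$ costs a further $C(a+w)$. In $\Lambda_{4\ell}$, the rates of $Y'$ are averages of heat-bath rates in fields at most $\bar h$. So $Y'$ can be coupled below the heat-bath chain $X$ of $\pi^+_{4\ell,\bar h}$.

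Take $X_0=Y'_0$ on $\Lambda_{3\ell+1}$. Draw the rest of $X_0$ from the conditional law of $\pi^+_{4\ell,\bar h}$, coupled above $Y_0'$. Then
$$G(Y'_u)-G(Y'_0)\le G(X_u)-G(X_0).$$
By ratio mixing, the law of $X_0$ is at most $C\pi^+_{4\ell,\bar h}$. For stationary $X$, the ordered coupling used in Step 2 above removes the field at a cost $Ca$. Lemma 4 then gives
$$\mathbb E\big(G(Y_u)-G(Y_0)\big)_+\le C(n^{-1/8}+a+w).$$
Since $Y$ is stationary, the negative part has the same mean.

Put $f(\sigma)=\mathbb E[G(Y_u)\mid Y_0=\sigma]$. The rates of $Y$ are bounded below, so
$$\bar\mu\big((G-f)^2\big)\le C(n^{-1/8}+a+w),\qquad\bar\mu(\Gamma f)\le C/u\le C_n/T(\ell).$$
Integrating Eq. (20) gives $|\Delta f|\le C_nw$. Cauchy–Schwarz gives $|\Delta(G-f)|\le Cd(5\ell)\,\bar\mu((G-f)^2)^{1/2}$. This proves Eq. (21).

For Eq. (22) we may assume $a\le1$. If $\ell>N/100$, it follows from Eq. (19) with $r=N$ and the bound on changes of field.

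Otherwise, each $\mu_{t_i}$ is within distance $C(a+w)$ of $\mu_{t_i}\bar Q_\ell$, whose marginal on $\Lambda_\ell$ is at least $c$ times that of $\pi_0$. Hence
$$d(\ell)\le C(a+w)+C\max_g|\Delta\bar Q_\ell g|,$$
where $g$ runs over indicators of configurations in $\Lambda_\ell$, normalised by $\pi_0(g)=1$. Equations (17) and (21) now yield
$$d(\ell)\le C_n(a+w)+Cn^{-1/16}d(5\ell).$$
(When $a+w>n^{-1/8}$, this is trivial.) Fix $n$ so large that $Cn^{-1/16}$, multiplied by the bound on the growth of $a+w$ under $\ell\to5\ell$, is below $1/2$. Iterating until the scale exceeds $N/100$ proves Eq. (22). ∎

We can now prove the theorem. Replace $\tau$ by $T$, and replace $\ell$ by the nearest integer in $[\ell_0,N/100]$, where $\ell_0$ is a large constant and $N_0=100\ell_0$. This changes Eq. (4) only by constant factors. The left side of Eq. (3) is now at most $C$, and it is at least $c$ unless $\ell\asymp N$. With $\zeta(r)=r^{7/4}T(r)$, we must show that
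$$W\asymp Z:=h_0\omega\,\zeta(\ell)\min(h_0,\ell^{-15/8}).$$

For the upper bound, write $\sigma_0-Q_r\sigma_0$ as a telescoping sum over dyadic radii, in the field $h(t)$. Each term satisfies
$$|\mu_t(Q_k\sigma_0-Q_{2k}\sigma_0)|\le\mathrm{osc}(Q_k\sigma_0)\,\mathrm d(\mu_t,\mu_tQ_{2k}).$$
By Eqs. (8) and (19), these bounds grow geometrically up to $k=\xi$, and are cut off exponentially beyond it. For $r\le N/10$ or $r=N$, we obtain
$$|m(t)-\mu_t(Q^{h(t)}_r\sigma_0)|\le C\sqrt{\zeta(\min(r,\xi))\,s(t)}. \tag{23}$$

By Eq. (13), $\zeta(\xi)\le C\zeta(\ell)(|h|\ell^{15/8})^{-28/15}$ when $\xi\le\ell$. The assumptions on $\varphi$ therefore give
$$\oint\dot h^2\zeta(\min(\ell,\xi))\,dt\le Ch_0\omega\int_0^{h_0}\zeta(\min(\ell,h^{-8/15}))\,dh\le CZ. \tag{24}$$
The equilibrium magnetisation encloses no area, so $W=-\oint(m-\pi_{h(t)}(\sigma_0))\dot h\,dt$. There are three cases.

If $\ell\asymp N$, use Eq. (23) with $r=N$. Cauchy–Schwarz with Eqs. (18) and (24) gives $W\le C\sqrt{WZ}$, and hence $W\le CZ$.

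In the remaining cases, the left side of Eq. (3) is $\asymp1$. If $h_0\ell^{15/8}\ge1$, then $Z\asymp\ell^{-2}$. Use $r=N$ when $|h|\ge\ell^{-15/8}$, and $r=\ell$ otherwise. In the latter range, $\mu_t(Q_\ell\sigma_0)$ is within $C\ell^{-1/8}$ of $\pi_h(\sigma_0)$ by Eq. (7). So $W\le C\sqrt{WZ}+C\ell^{-2}$, and again $W\le CZ$.

If $h_0\ell^{15/8}<1$, then $\omega T(\ell)\asymp1$ and $Z\asymp h_0^2\ell^{7/4}$. Let $t_1$ minimise $s$, let $t_2$ lie between one and two periods later, and take $\bar h=h_0$. Then $\Sigma\le C(s(t_2)+\omega W)$.

Use Eq. (23) with $r=\ell-1$. By Eq. (7), $Q_r^h\sigma_0$ is within $Ch_0\ell^{7/4}$ of $Q^0_r\sigma_0$, whose oscillation is at most $C\ell^{-1/8}$. Equation (22) then gives
$$|m(t_2)-m(t_1)|\le C\ell^{-1/8}(a+w).$$
Multiplying by $|\dot h(t_2)|$ and integrating over $t_2$, we get
$$W\le Ch_0\ell^{-1/8}\big(h_0\ell^{15/8}+\ell\sqrt W\big).$$
This completes the proof that $W\le CZ$.

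For the lower bound, we exhibit a slow observable which local equilibrium forces to follow the field. Let $\chi_r$ be the zero-field covariance of $\sigma_0$ and $M$, conditional on the spins outside $\Lambda_r$. Then $\chi_r\asymp r^{7/4}$, uniformly in those spins.

The upper estimate is Eq. (7). For the lower one, replace $\sigma_0$ and $\sigma_x$ by their conditional means in disjoint boxes of radius $|x|/3$. These are $O(|x|^{-1/8})$. Comparison with the plane by Lemma 1(b) gives
$$\mathrm{Cov}(\sigma_0,\sigma_x)\ge\big(c-C(|x|/r)^{1/8}\big)|x|^{-1/4}.$$
Sum this over $|x|\le c'r$, the other covariances being non-negative.

For a large constant $k$, set
$$G=\ell^{1/8}\big(\bar Q_{\ell/k}\sigma_0-\bar Q_\ell\sigma_0\big).$$
Since $\bar Q_\ell\sigma_0=\bar Q_\ell Q^0_{\ell-1}\sigma_0$, Eqs. (7) and (17) express $G$ as a combination of four ring averages, with coefficients bounded independently of $n$.

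For every $\eta$, the function $h\mapsto\pi^\eta_{4\ell,h}(G)$ vanishes at $h=0$. Its derivative there is $\mathrm{Cov}(G,M)$, and
$$\mathrm{Cov}(Q_r\sigma_0,M)=\mathrm{Cov}(\sigma_0,M)-\pi^\eta_{4\ell,0}(\chi_r).$$
Once $k$ is fixed large enough, the derivative is therefore at least $c\ell^{15/8}$. The second derivative is bounded in every field by $C\,\mathrm{Var}\,M\le C\ell^{15/4}$.

Suppose $h(t_1)\le-\bar h/8$, $h(t_2)\ge\bar h/8$ and $a\le1$. Local equilibrium, Eq. (19), gives
$$\Delta G\ge ca-Ca^2-Cw.$$
If $w\le a$, Lemma 5 also gives
$$\Delta G\le C_nw+C(n^{-1/8}+a)^{1/2}a.$$
Fix $n$ large. For $a$ below a small constant, it follows in all cases that
$$w\ge ca. \tag{25}$$

It remains to choose the times. Let $\alpha=c\min(1,h_0^{-1}\ell^{-15/8})$ with $c$ small, and let $\bar h=2\varphi'(0)h_0\alpha$. By Eq. (18), there are
$$t_1\in[-\alpha/\omega,-\alpha/2\omega],\qquad t_2\in[\alpha/2\omega,\alpha/\omega]$$
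with $s(t_i)\le2\omega W/\alpha$. The conditions for Eq. (25) hold, and $\Sigma\le C\omega W/\alpha$. Since $t_2-t_1\asymp\alpha/\omega\ge cT(\ell)$, we have $w^2\le C\ell^2W\alpha/(\omega T(\ell))$. Equation (25) now gives
$$W\ge c\,h_0^2\,\alpha\,\omega\,T(\ell)\,\ell^{7/4}\asymp Z.$$
The theorem is proved. ∎

In conclusion, the zero-field relaxation time fixes the hysteresis loop area of the critical planar Ising model up to constants, for fast drives, slow drives and finite lattices alike. The exponent $16/15$ and the position of the maximum follow without a scaling assumption, for all the waveforms considered. We have not shown that $\tau(L)$ is a pure power, which is needed only to pass from Eq. (4) to Eq. (5). Nor have we shown that the rescaled area converges to a limiting function.
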